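\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cw}{\mathsf{w}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\underline{t}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
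\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The training phase diagram of deep residual networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the infinite-depth limit of gradient-based training for residual networks of fixed width, with weights that are either independent or long-range correlated across layers at initialization. For smooth blocks, our results establish the phase diagram conjectured by Benning, Nourdin and Peccati, as well as the ``lazy SDE'' regime that Chizat predicted for independent weights.

At the critical scaling, the trained network converges to the random flow of the untrained one, driven by a Brownian field or a Hermite process, perturbed by an anticipating drift that is learned through the tangent kernel of a single block. Below the critical scaling the limit is deterministic and forgets the correlations. Above it, correlated networks blow up unless the residual vector fields have a bounded orbit. We also describe the end of training in the locally linearized regimes. For classical blocks with independent Gaussian weights, the limiting gradient flow drives the square loss to zero unless it merges two samples. If each block has access to the input, one neuron per layer suffices for gradient flow to fit any finite data set, with probability tending to one as the depth grows.

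The proofs rest on a deterministic transfer principle, which turns a depth limit at initialization into a depth limit for the whole training trajectory.
\end{abstract}

\section{Introduction}

A \emph{residual network} (ResNet) \cite{He} can be made very deep, provided that the contribution of each layer is reduced accordingly. For a network of depth $L$ with hidden states
\begin{equation}\label{eq:resnet}
h_{l+1}=h_l+\lambda_L f(h_l,z_l),\qquad l=0,\dots,L-1,
\end{equation}
one has to choose the scaling factor $\lambda_L$ and the joint law of the initial parameters $z_0,\dots,z_{L-1}$. Such choices are compared through the limit $L\to\infty$, which we take with the dimensions of $h_l$ and $z_l$ fixed.

\textbf{Before training}, this limit is well understood. Independent centered layers have the critical scaling $L^{-1/2}$, at which the hidden states converge to a diffusion \cite{Hayou,MFBV}. Benning, Nourdin and Peccati \cite{BNP} showed that long-range correlations move the critical scaling to $L^{-H}$ with $H\in(\frac12,1)$, up to a slowly varying factor, and replace Brownian motion by a Hermite process. In both cases, smaller scalings produce the identity map.

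\textbf{After training}, the known limits at fixed width with all weights trained are ordinary differential equations. Marion, Wu, Sander and Biau \cite{MWSB} treat weights that vary smoothly with the layer. For independent layers, Chizat \cite{Chizat} obtains a Mean ODE with maximal local updates at $\lambda_L=L^{-1}$, and a locally linearized ODE for $L^{-1}\ll\lambda_L\ll L^{-1/2}$. The former regime has since been studied in much detail \cite{CCM1,CCM2,FL}. For the critical scaling $L^{-1/2}$ itself, Chizat predicts a ``lazy SDE'' regime, which these works do not cover. Extrapolating from his analysis, \cite[Section 3.1.2 and Figure 1]{BNP} conjecture a diagram with five phases for correlated weights. They leave open the blow-up phase and the behavior under training in each of the other four.

The critical line is the difficult part of both conjectures. A single gradient step makes each parameter depend on all the others, so the layers are no longer adapted. The trained inner weights are also no longer a regular function of the depth. Below criticality the randomness of the initialization is an error term, but at criticality it has order one, and one must follow its interaction with the updates. The aim of this paper is to do so and to prove both conjectures.

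\paragraph*{Our contributions}
\begin{enumerate}
\item \textbf{Large-depth limits during training.}
Theorem~\ref{thm:main} gives the limit of gradient descent and gradient flow, with all residual weights trained, on every bounded interval of training time. At the critical scaling the parameters move by an amount of order $1/(\lambda_LL)\to0$, and the hidden states solve
\[
dh_s=(\text{noise of the untrained network})+\fb_t(s,h_s)\,ds .
\]
The learned drift $\fb_t$ is an explicit kernel expression in the forward and backward passes up to training time $t$. Corollary~\ref{cor:phases} derives the four conjectured training phases. Theorem~\ref{thm:blowup} proves the fifth phase, blow-up, for every Hermite rank.

\item \textbf{Trainability at fixed width.}
Theorem~\ref{thm:train} shows that in the locally linearized regimes, the critical one included, the limiting gradient flow can only stall where the kernel of the last layer degenerates. For classical blocks with independent Gaussian weights, the final loss therefore belongs to an explicit finite set. If the network carries a copy of its input, this set is $\{0\}$, and deep finite networks converge exponentially fast with high probability. No lower bound on the width and no upper bound on the initial loss are needed.

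\item \textbf{From initialization to training.}
These limits follow from Theorem~\ref{thm:transfer}, which contains no probability. Its main hypotheses are the convergence of the untrained network, as a map, and the convergence of the empirical distribution of the layers. It applies to any other initialization for which these and a non-explosion condition can be checked.
\end{enumerate}

\begin{remark}[Related work]
The closest result at criticality is due to Gassiat and Suciu \cite{GS}. Using rough paths, they study gradient flows started from a Brownian control, and their discretizations, for equations that are linear in a finite-dimensional control. In ResNet terms, the inner weights are tied and frozen, so no linearization or averaging over layers takes place. A {\L}ojasiewicz inequality whose constant decays like the inverse norm of the control is central to their work and to the continuation method of Chitour and Sussmann \cite{CS}. We borrow this idea in Theorem~\ref{thm:train}. The convergence theorems for ResNets in \cite{BPV,CRX,MWSB} require a large width or a small initial loss. Training at the scaling $L^{-1/2}$ has also been analyzed at infinite width \cite{BNLHP,YWG,ZH}, where the limit is of a different nature. Finally, removing the noise from an equation by composing with its stochastic flow is a classical device \cite{Kunita,OP}. Here we apply it to the finite network.
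\end{remark}

\section{Depth limit during training}\label{sec:limit}

We write $\jb z=1+|z|$, and $B_R$ for the closed ball of radius $R$ in $\R^d$. The parameters of a layer lie in a Euclidean space $\cZ$. The letter $s\in[0,1]$ denotes depth and $t\ge0$ denotes training time. Functions of $l$ are viewed as functions of $s=l/L$ by linear interpolation.

\begin{definition}[Trained ResNet]\label{def:train}
Fix inputs $x_1,\dots,x_n\in\R^d$, a $C^2$ function $\cE\colon(\R^d)^n\to[0,\infty)$ and a step size $\tau\ge0$. Put $\ut=\tau\lfloor t/\tau\rfloor$ if $\tau>0$ and $\ut=t$ if $\tau=0$. Let $\Psi^L_l(t,x)$ be the $l$-th hidden state of \eqref{eq:resnet} with input $h_0=x$ and parameters $z_l(t)$, and let
\[
\cL^L(t)=\cE\bigl(\Psi^L_L(t,x_1),\dots,\Psi^L_L(t,x_n)\bigr).
\]
The parameters start from $z_l(0)=z_l$ and follow
\[
\dot z_l(t)=-\frac1{\lambda_L^2L}\,\nabla_{z_l}\cL^L(\ut).
\]
The untrained network and the rescaled displacements are
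\[
\Phi^L_l=\Psi^L_l(0,\cdot),\qquad \zeta^L_l(t)=\frac{z_l(t)-z_l}{\eps_L},\qquad\text{where}\quad \eps_L=\frac1{\lambda_LL}.
\]
\end{definition}

Thus $\tau=0$ is gradient flow and $\tau>0$ is gradient descent. The learning rate is that of \cite{Chizat}. Fixed input and output matrices are absorbed into $x_i$ and $\cE$.

\begin{assumption}[Regularity of the block]\label{ass:f}
The map $f\colon\R^d\times\cZ\to\R^d$ is smooth, and on each set $B_R\times\cZ$ each of its derivatives is bounded by a polynomial in $|z|$. Moreover, $|D_zf(h,z)|\le C\jb h\jb z$ everywhere, and
\[
|D_z^2f(h,z)|\le C_R\jb z,\qquad |D_hf(h,z)|\le C_R\jb z^2\qquad\text{for }h\in B_R.
\]
\end{assumption}

We consider the initialization of \cite{BNP} and that of \cite{Chizat}. Each comes with an exponent $H$, a critical scaling $\lambda_L^*$ and a family $(\mu_s)$ of one-layer laws.

\begin{definition}[Initializations]\label{def:init}\leavevmode
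\begin{itemize}
\item[(C)] \emph{Correlated.} Here $z=(w,v)$ with $v\in\R^r$, and $f(h,z)=\sigma(w,h)v$. The matrix $\sigma$ is bounded, and for $w,w'$ in a bounded set both $\sigma$ and $D_h\sigma$ vary between $(w,h)$ and $(w',h')$ by at most $C(|h-h'|+(1+|h|+|h'|)|w-w'|)$.

We take $w_l=\cw_{l/L}$ for a fixed path $\cw$ with H\"older exponent larger than $\frac12$, and $v_l^j=\phi(\xi^j_l)$. The $\xi^j$ are independent stationary standard Gaussian sequences with correlation $k^{-\alpha}\ell(k)$ at lag $k$, where $\ell$ is slowly varying. The function $\phi$ has Hermite rank $q\ge1$, with $0<\alpha q<1$, and $v_0$ has moments of all orders. Set
\[
H=1-\tfrac{\alpha q}2,\qquad\lambda^*_L=L^{-H}\ell(L)^{-q/2},\qquad\mu_s=\delta_{\cw_s}\otimes\mathrm{Law}(v_0).
\]

\item[(I)] \emph{Independent.} The $z_l$ are i.i.d.\ with moments of all orders. We assume $\E f(h,z_0)=0$ for all $h$, and $\sup_h\E|D_h^jf(h,z_0)|^k<\infty$ for all $j,k\ge1$. We also assume at least one of the following:
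\begin{enumerate}[label=(\alph*),noitemsep]
\item $\E|D_zf(h,z_0)|^2\le C\jb h^{2\theta}$ for some $\theta\in[0,1)$;
\item $\E|D_hf(h,z_0)-D_hf(h',z_0)|^2\le C|h-h'|/\jb h$ for all $h,h'$.
\end{enumerate}
Set $H=\frac12$, $\lambda_L^*=L^{-1/2}$ and $\mu_s=\mathrm{Law}(z_0)$.
\end{itemize}
We write $\mu=ds\,\mu_s(dz)$, and $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\mu)$ and $L^2(\mu_s)$.
\end{definition}

Conditions (a) and (b) serve only to exclude explosion of the limit. Condition (a) holds for all Lipschitz blocks.

\begin{example}[Classical block]\label{ex:classic}
Let $f(h,z)=V\psi(Wh+b)$ with $z=(W,b,V)$, $W\in\R^{m\times d}$ and $V\in\R^{d\times m}$, where $\psi$ is smooth and its derivatives of positive order are bounded. Then Assumption~\ref{ass:f} holds. If $\psi$ is bounded, $f$ has the form required in (C). If $\psi''$ is integrable and all weights are independent standard Gaussians, then (I) holds. The latter case includes $\tanh$, sigmoid, softplus, GELU and SiLU.
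\end{example}

We need the limit of the untrained network as a map, together with three derivatives. In case (C), let $Z$ be the limit of $s\mapsto\lambda_L^*\sum_{l<Ls}v_l$. Its coordinates are independent copies of a nonzero multiple of the Hermite process of rank $q$ and index $H$ \cite[Theorem 2.11]{BNP}. In case (I), let $F$ be the centered Gaussian field with
\[
\E\bigl[F(s,h)F(s',h')^T\bigr]=(s\wedge s')\,\E\bigl[f(h,z_0)f(h',z_0)^T\bigr].
\]

\begin{proposition}[The untrained flow]\label{prop:init}
If $\lambda_L/\lambda_L^*\to a\in[0,\infty)$, then $\Phi^L\overset d\to\Phi$ in $C([0,1],C^3_{\rm loc})$. Here $\Phi$ is the flow of smooth diffeomorphisms generated by the Young equation $dh_s=a\,\sigma(\cw_s,h_s)\,dZ_s$ in case (C), and by the It\^o equation $dh_s=aF(ds,h_s)$ in case (I). For $a=0$ it is the identity.
\end{proposition}

We now describe the trained limit. For $\eps\ge0$ put
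\[
g_\eps(h,z,\zeta)=\int_0^1D_zf(h,z+\theta\eps\zeta)\,\zeta\,d\theta .
\]
This is $(f(h,z+\eps\zeta)-f(h,z))/\eps$ for $\eps>0$, and $D_zf(h,z)\zeta$ for $\eps=0$.

\begin{definition}[Limit dynamics]\label{def:limit}
A \emph{profile} is a continuous map $\zeta\colon[0,1]\times\cZ\to\cZ$ with $|\zeta(s,z)|\le C\jb z$. It determines a drift and a network $\Psi$ by
\begin{gather}
\fb(s,h)=\int g_\eps(h,z,\zeta(s,z))\,\mu_s(dz),\nonumber\\
\Psi_s(x)=\Phi_s(u_s),\qquad\partial_su_s=D\Phi_s(u_s)^{-1}\fb(s,\Phi_s(u_s)),\qquad u_0=x.\label{eq:u}
\end{gather}
With $P_s(x)=D\Psi_1(x)D\Psi_s(x)^{-1}$, the forward and backward passes are
\[
h^i_s=\Psi_s(x_i),\qquad p^i_s=P_s(x_i)^T\,\nabla_i\cE(h_1^1,\dots,h_1^n).
\]
A \emph{solution of the limit dynamics} is a family of profiles $\zeta_t$, jointly continuous in $(t,s,z)$ and with $C$ locally bounded in $t$, such that
\begin{equation}\label{eq:limit}
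\zeta_t(s,z)=-\int_0^t\sum_{i=1}^nD_zf\bigl(h^i_s(\ut'),\,z+\eps\zeta_{\ut'}(s,z)\bigr)^Tp^i_s(\ut')\,dt'.
\end{equation}
We write $\fb_t$, $\Psi(t)$ and $\cL(t)=\cE(h^1_1(t),\dots,h^n_1(t))$ for its drift, network and loss.
\end{definition}

Equation \eqref{eq:u} adds the drift $\fb$ to the equation that generates $\Phi$. In case (C) it gives the Young equation
\begin{equation}\label{eq:young}
dh_s=a\,\sigma(\cw_s,h_s)\,dZ_s+\fb(s,h_s)\,ds .
\end{equation}
In case (I) the drift depends on the entire field $F$. As in \cite{OP}, we use the flow decomposition \eqref{eq:u} to give a meaning to the anticipating equation $dh_s=aF(ds,h_s)+\fb(s,h_s)\,ds$.

\begin{theorem}[Large-depth limit of trained ResNets]\label{thm:main}
Let Assumption~\ref{ass:f} hold and let the initialization be (C) or (I). Suppose that
\[
\lambda_L/\lambda_L^*\to a\in[0,\infty),\qquad\eps_L\to\eps\in[0,\infty).
\]
If $\eps>0$, suppose also that $\E\exp(c|z_0|)<\infty$ for some $c>0$. Then, almost surely, the limit dynamics has a unique solution, defined for all $t\ge0$. For every $T$, jointly in distribution with $\Phi^L\to\Phi$,
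\begin{equation}\label{eq:conv}
\Psi^L\to\Psi\ \text{ in }C([0,T]\times[0,1],C^1_{\rm loc}),\qquad
\frac1L\sum_{l<L}|\zeta_l^L(t)|^2\to\|\zeta_t\|^2\ \text{ in }C([0,T]).
\end{equation}
In particular $\cL^L\to\cL$. Moreover, $\sup_{t\le T}\max_l|\zeta^L_l(t)|/\jb{z_l}$ is tight.
\end{theorem}

\begin{proof}[Sketch of the proof]
We write the trained hidden states as $h_l=\Phi^L_l(u_l)$. This removes the large term $\lambda_Lf(h_l,z_l)$ from the recursion exactly, and leaves a recursion for $u_l$ with increments of order $1/L$. Such a recursion is controlled by the empirical distribution of the $z_l$, whatever the dependence between the updates and the initialization. Section~\ref{sec:transfer} makes this precise. The remaining work is to show that the limit does not explode.
\end{proof}

For $\eps=0$ the limit is governed by the tangent kernel of one block,
\[
K_s(h,h')=\int D_zf(h,z)D_zf(h',z)^T\mu_s(dz).
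\]
Indeed, inserting \eqref{eq:limit} into the definition of the drift gives
\begin{equation}\label{eq:kernel}
\fb_t(s,h)=-\int_0^t\sum_{i=1}^nK_s\bigl(h,h^i_s(\ut')\bigr)\,p^i_s(\ut')\,dt'.
\end{equation}

\begin{corollary}[The four training phases]\label{cor:phases}
Let Assumption~\ref{ass:f} hold and let the initialization be (C) or (I).
\begin{enumerate}[label=\upshape(\roman*)]
\item \textbf{Critical SDE.} If $\lambda_L=a\lambda_L^*$ with $a>0$, the limit is the random flow $\Phi$ perturbed by the drift \eqref{eq:kernel}. The root mean square displacement of the parameters is $\eps_L(\|\zeta_t\|+o(1))$, where $\eps_L=L^{H-1+o(1)}$. Replacing each block by its first-order Taylor expansion in $z$ at $z_l$ does not change the limit.
\item \textbf{Locally linearized ODE.} If $L^{-1}\ll\lambda_L\ll\lambda_L^*$, the same holds with $\Phi$ the identity. For $\lambda_L=L^{-\gamma}$ one has $\eps_L=L^{\gamma-1}$.
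\item \textbf{Critical maximal local updates.} If $\lambda_L=L^{-1}$ and $z_0$ has an exponential moment, the limit has $\Phi$ the identity and $\eps=1$. This is the Mean ODE of \cite{Chizat} with initial laws $\mu_s$.
\item \textbf{Subcritical ODE.} Let $\lambda_L\ll L^{-1}$, let $f$ be linear in $v$, where $z=(w,v)$, and let $w_0$ have an exponential moment. Cap the learning rate of $w_l$ at $L$. Then, in the variables $(w_l,\lambda_LLv_l)$, the limit is that of {\upshape(iii)} with the output weights initialized at zero.
\end{enumerate}
In {\upshape(ii)--(iv)} the limit is deterministic and depends on the initialization only through $(\mu_s)$.
\end{corollary}

The orders of displacement are exact, since $\|\zeta_t\|>0$ whenever $\cL(t)\ne\cL(0)$. For independent layers, (ii)--(iv) are due to Chizat \cite{Chizat}, under different hypotheses and with rates in (ii) and (iii).

It remains to treat large scalings. In case (C), the \emph{orbit} of $x\in\R^d$ is the set of points visited by the solutions of $\dot h=\sigma(\cw_0,h)\dot\eta$ with $h_0=x$, as the control $\eta$ ranges over $C^1([0,1],\R^r)$.

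\begin{theorem}[Super-critical scaling]\label{thm:blowup}
Let Assumption~\ref{ass:f} hold, let the initialization be (C), and suppose that no orbit is bounded. If $\lambda_L\to0$ and $\lambda_L/\lambda_L^*\to\infty$, then for every input $x$,
\[
\max_{l\le L}|\Phi^L_l(x)|\to\infty\qquad\text{in probability.}
\]
\end{theorem}

The counterexamples in \cite[Remark 2.13]{BNP} have bounded orbits. For the classical block, the hypothesis holds if $\psi(Wh+b)\ne0$ for all $h$, where $(W,b)=\cw_0$, because $\sigma(\cw_0,h)$ then has rank $d$. This is always true for the sigmoid. For $\tanh$ it is true for generic $(W,b)$ when $m>d$.

\section{Trainability and discussion}

\subsection{Critical initialization is trainable}

We now let $t\to\infty$. Let $\Pi$ be an orthogonal projection of $\R^d$ with $\Pi f=f$, and consider the square loss
\begin{equation}\label{eq:square}
\cE(X)=\tfrac12\sum_{i=1}^n|\Pi X_i-y_i|^2,\qquad y_i\in\operatorname{ran}\Pi .
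\end{equation}
The choice $\Pi=I$ is the plain ResNet. Otherwise, $(I-\Pi)h_l=(I-\Pi)x$ is a part of the input that every block can read and no block overwrites. The only output configuration with zero loss is $X_i^\dagger=(I-\Pi)x_i+y_i$. Let $\bK(X)$ be the block matrix $(K_1(X_i,X_j))_{i,j}$.

\begin{theorem}[End of training]\label{thm:train}
In Theorem~\ref{thm:main}, let $\eps=0$, $\tau=0$, and let the loss be \eqref{eq:square}. Put $\cL_\infty=\lim_{t\to\infty}\cL(t)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Almost surely, the outputs $X(t)=(h^i_1(t))_i$ have an accumulation point $X^*$ as $t\to\infty$ with $\bK(X^*)\nabla\cE(X^*)=0$. In particular $\cL_\infty=\cE(X^*)$.
\item Suppose that $\bK(X^\dagger)$ is positive definite on $(\operatorname{ran}\Pi)^n$. Then for every $\delta>0$ there are $C,c>0$ such that
\[
\liminf_{L\to\infty}\Prob\bigl\{\cL^L(t)\le C\mathrm e^{-ct}\text{ for all }t\ge0\bigr\}\ge\Prob\{\cL_\infty=0\}-\delta .
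\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Global convergence at any width]\label{cor:train}
Let $f(h,z)=\Pi V\psi(Wh+b)$ have any hidden width $m\ge1$ and independent standard Gaussian weights. Let $\psi$ be as in Example~\ref{ex:classic}, not a polynomial, with $\psi''$ integrable. Suppose that $\lambda_L\sqrt L\to a\in[0,\infty)$ and $\lambda_LL\to\infty$, and train the loss \eqref{eq:square} by gradient flow.
\begin{enumerate}[label=\upshape(\roman*)]
\item Almost surely there is a partition $\mathcal P$ of $\{1,\dots,n\}$, with $(I-\Pi)x_i$ constant on each class, such that
\[
\cL_\infty=\tfrac12\sum_{A\in\mathcal P}\sum_{i\in A}|y_i-\bar y_A|^2,
\]
where $\bar y_A$ is the mean label of the class $A$. In particular, $\cL_\infty=0$ if $\cL(0)<\frac14\min_{i\ne j}|y_i-y_j|^2$.
\item If the points $(I-\Pi)x_i$ are distinct, then for arbitrary labels the probability that $\cL^L(t)$ tends to zero exponentially fast converges to one as $L\to\infty$.
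\end{enumerate}
\end{corollary}

Nontrivial partitions do occur. If $d=1$ and $\Pi=I$, the limit network is an increasing function, so it cannot fit decreasing labels.

\subsection{The role of correlations}

It is asked in \cite{BNP} which features of an initialization are meaningful hyperparameters. Corollary~\ref{cor:phases} gives an answer for trained networks. The correlations determine where the critical line is and which noise appears on it. Strictly below this line, they have no effect on the limit.

On the critical line, the feature function acts in two separate ways. If $\sigma_j$ denotes the $j$-th column of $\sigma$, then in case (C)
\[
K_s(h,h')=\sigma(\cw_s,h)\sigma(\cw_s,h')^T+\operatorname{Var}(v_0^1)\sum_{j=1}^rD_w\sigma_j(\cw_s,h)D_w\sigma_j(\cw_s,h')^T .
\]
The noise $Z$ sees only the first nonzero Hermite coefficient of $\phi$, whereas the kernel sees its full variance. The second term arises because the update of $w_l$ is proportional to $v_l$, and is multiplied by $v_l$ again in the forward pass. For the same reason the trained inner weights are not a H\"older path, so \cite[Theorem 2.11]{BNP} cannot be applied to the trained network.

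Our results have the following limits. They require smooth blocks and moments of all orders, and they give no rate in $L$. Theorem~\ref{thm:blowup} concerns the largest hidden state and not the last one. For the plain ResNet with $d\ge2$, we do not know whether critical initialization avoids the nontrivial partitions almost surely.

\section{Transfer theory from initialization to training}\label{sec:transfer}

In this section the initial parameters $z_l$, which may depend on $L$, are deterministic. In terms of $\zeta_l=\zeta_l^L$, Definition~\ref{def:train} reads
\begin{align}
h_{l+1}&=h_l+\lambda_Lf(h_l,z_l)+L^{-1}g_{\eps_L}(h_l,z_l,\zeta_l),\label{eq:fwd}\\
\dot\zeta_l(t)&=-L\nabla_{\zeta_l}\cL^L=-\sum_{i=1}^nD_zf(h^i_l,z_l+\eps_L\zeta_l)^Tp^i_{l+1},\qquad\zeta_l(0)=0.\label{eq:bwd}
\end{align}
The right-hand side of \eqref{eq:bwd} is evaluated at time $\ut$, and $p_l^i=P^L_l(x_i)^T\nabla_i\cE$ with $P_l^L=\partial h_L/\partial h_l$. We allow any sequence $\eps_L\ge0$ in these equations. The choice $\eps_L=0$ is the network with linearized blocks. For $\tau=0$,
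\begin{equation}\label{eq:energy}
\frac{d}{dt}\cL^L=-\frac1L\sum_{l<L}|\dot\zeta_l|^2,
\end{equation}
so the finite dynamics exists for all times.

\begin{assumption}[Convergent initialization]\label{ass:transfer}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item $\Phi^L\to\Phi$ in $C([0,1],C^3_{\rm loc})$, and each $\Phi_s$ is a diffeomorphism of $\R^d$.
\item The measures $\mu^L=L^{-1}\sum_{l<L}\delta_{(l/L,z_l)}$ converge weakly to $\mu=ds\,\mu_s(dz)$, where $s\mapsto\mu_s$ is weakly continuous. Each moment of $\mu^L$ is bounded in $L$, and each moment of $\mu_s$ is bounded in $s$.
\item $\eps_L\to\eps\in[0,\infty)$. If $\eps>0$, then $\int\mathrm e^{c|z|}d\mu<\infty$ for some $c>0$.
\item For all $\rho,A$ there is $R$ such that, for every profile with $\|\zeta\|\le A$ and every $x\in B_\rho$, the solution of \eqref{eq:u} stays in $B_R$.
\end{enumerate}
\end{assumption}

Condition (A4) involves only the limit. By the implicit function theorem, (A1) implies that $\Phi_s^{-1}(h)$ is jointly continuous in $(s,h)$.

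\begin{theorem}[Transfer principle]\label{thm:transfer}
Under Assumptions~\ref{ass:f} and~\ref{ass:transfer}, the limit dynamics has a unique solution on $[0,\infty)$. For every $T$, the solutions of \eqref{eq:fwd}--\eqref{eq:bwd} satisfy \eqref{eq:conv}, and $\sup_{t\le T}\max_l|\zeta_l(t)|/\jb{z_l}$ is bounded in $L$. If $\tau=0$, then $\cL'(t)=-\|\partial_t\zeta_t\|^2$.
\end{theorem}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:init}}\label{sec:init}

\paragraph{Case (C).}
Fix $\frac12<\beta'<\beta<H$ with $\cw\in C^\beta$, and write $[\,\cdot\,]_\beta$ for the H\"older seminorm. We use two facts from \cite{BNP}.
\begin{itemize}
\item[(F1)] The interpolation of $s\mapsto\lambda^*_L\sum_{l<Ls}v_l$ converges to $Z$ in distribution in $C^\beta$, for every $\beta<H$ (Theorem 2.11 there).
\item[(F2)] For $Y\in C^\beta$ and $w\in C^{\beta'}$, the Young equation $dh=\sigma(w,h)\,dY$ has a unique solution, which is bounded on bounded sets of data $(h_0,Y,w)$. Suppose that $\sigma$ is smooth with compact support, in any dimension. Then on such sets the solution is a Lipschitz function of the data, and the Euler scheme converges to it uniformly as the mesh tends to zero (Theorems 4.6 and 4.8 there).
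\end{itemize}
By (F1) and Skorokhod's representation, we may assume that the interpolation $Y^L$ of $\lambda_L\sum_{l<Ls}v_l$ converges to $aZ$ in $C^\beta$.

By (F2), applied forward and backward in depth, $\Phi_s$ is a bijection, and trajectories from a ball remain in a ball. Locally we may therefore cut off $\sigma$, so that $(\cw,h)$ solves an autonomous Young equation with smooth compactly supported coefficients. It follows that $\Phi$ is a flow of smooth diffeomorphisms whose derivatives solve the formally differentiated equations \cite[Sections 11.1--11.2]{FV}.

Thus $(\Phi,D\Phi,D^2\Phi,D^3\Phi)(x)$ solves a Young equation with smooth coefficients. Differentiating \eqref{eq:resnet} shows that its Euler scheme with driver $Y^L$ is $(\Phi^L,\dots,D^3\Phi^L)(x)$. For $x\in B_R$ the limit solutions lie in a compact set. Cut off the coefficients outside a neighborhood of this set. By (F2) the modified scheme converges uniformly in $(s,x)$. For large $L$ it therefore never meets the cut-off, and it equals the original scheme.

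\paragraph{Case (I).}
This is a standard diffusion approximation. The covariance $\E[f(h,z_0)f(h',z_0)^T]$ is bounded by $C\jb h\jb{h'}$, and its derivatives $D_h^jD_{h'}^j$, $j\ge1$, are bounded and Lipschitz. Hence $F$ generates a flow of smooth diffeomorphisms \cite[Theorem 4.6.5]{Kunita}.

All derivatives $D_h^jf(h,z_0)$ are centered, so $l\mapsto D^j\Phi_l^L(x)$ is a martingale. For $j\ge1$, its increment is $\lambda_L$ times the sum of $D_hf(\Phi^L_l,z_l)D^j\Phi^L_l$ and a polynomial in the lower derivatives of $\Phi_l^L$. The coefficients $D^i_hf(\Phi^L_l,z_l)$, $i\ge1$, have bounded conditional moments, and $\|f(h,z_0)\|_{L^k}\le C\jb h$. Since $\lambda_L^2L$ is bounded, Burkholder's inequality, Gronwall's lemma and induction on $j$ give
\[
\E|D^j\Phi^L_{l'}(x)-D^j\Phi^L_l(x)|^k\le C_{R,k}\,|(l'-l)/L|^{k/2}\qquad(x\in B_R,\ j\le4,\ k\ge2).
\]
For $k>d+2$, Kolmogorov's criterion and the compact embedding $W^{4,k}(B_R)\subset C^3(B_R)$ yield tightness.

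For finitely many inputs, the hidden states form a Markov chain with centered increments. Their conditional covariance is $\lambda_L^2(\E[f(h^i,z_0)f(h^j,z_0)^T])_{i,j}$, and their fourth moments are locally $O(\lambda_L^4)$. The limiting martingale problem is well posed, because $h\mapsto f(h,\cdot)\in L^2$ is Lipschitz. By \cite[Theorem 11.2.3]{SV}, the chain converges to the corresponding multi-point motion of $\Phi$. This identifies the limit. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:phases}}

We verify Assumption~\ref{ass:transfer} and apply Theorem~\ref{thm:transfer} pathwise.

\step{1}{Conditions (A1)--(A3)}
The sequence $(v_l)$ in case (C) is ergodic, because the Gaussian correlations tend to zero. So is $(z_l)$ in case (I). By Birkhoff's theorem and the continuity of $\cw$, the measures $\mu^L$ and all their moments converge almost surely to those of the deterministic measure $\mu$. This convergence therefore holds jointly in distribution with that of Proposition~\ref{prop:init}. The measure $\mu^L$ determines the initial parameters. By Skorokhod's representation we may thus assume that (A1)--(A3) hold almost surely.

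\step{2}{Condition (A4) for $a=0$}
Here $\Phi$ is the identity, and Assumption~\ref{ass:f} gives
\[
|\fb(s,h)|\le C\jb h\int(\jb z+\eps|\zeta|)|\zeta|\,d\mu_s\le C\jb h(1+\|\zeta\|_s^2).
\]
Gronwall's lemma proves (A4). If $a>0$, then $\eps=0$, because $L\lambda_L^*\to\infty$. In the next two steps we therefore have
\begin{equation}\label{eq:driftbound}
|\fb(s,h)|\le\|D_zf(h,\cdot)\|_s\|\zeta\|_s\le C\jb h\|\zeta\|_s .
\end{equation}

\step{3}{Condition (A4) in case (C)}
On a compact interval of existence, $u$ is Lipschitz. Also $D\Phi$ is $\beta'$-H\"older in $s$, locally uniformly in space. Splitting the increment of $h_s=\Phi_s(u_s)$ at $\Phi_{s'}(u_s)$ gives
\[
h_{s'}-h_s=a\,\sigma(\cw_s,h_s)(Z_{s'}-Z_s)+\int_s^{s'}\fb(s'',h_{s''})\,ds''+O(|s'-s|^{2\beta'}).
\]
Summing over partitions proves \eqref{eq:young}.

Let $\|\zeta\|\le A$ and let $J$ be an interval of length $\delta$. The assumptions on $\sigma$ give $[\sigma(\cw,h)]_{1/2,J}\le C([h]_{1/2,J}+\sup_J\jb h)$. Young's inequality applies because $\frac12+\beta>1$. Together with \eqref{eq:driftbound} and the Cauchy--Schwarz inequality, it yields
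\[
[h]_{1/2,J}\le C(1+A)\sup_J\jb h+C\delta^\beta[h]_{1/2,J},
\]
where $C$ depends on $Z$ but not on the profile. Choose $\delta$ small in terms of $C$ and $A$. Then $\sup_J\jb h$ is at most twice the value of $\jb h$ at the left endpoint of $J$. Iterating bounds $h$ in terms of $\rho$ and $A$, and hence bounds $u_s=\Phi_s^{-1}(h_s)$.

\step{4}{Condition (A4) in case (I)}
The matrix $N_s(u)=D\Phi_s(u)^{-1}$ solves
\[
dN_s=-aN_s\,D_hF(ds,\Phi_s)+a^2N_s\,Q(\Phi_s)\,ds,\qquad Q(h)=\E[(D_hf(h,z_0))^2].
\]
This linear equation has bounded characteristics, so $\sup_s|N_s(u)|$ has all moments, uniformly in $u$. For $k\ge2$ we also have the standard bounds \cite[Section 4.5]{Kunita}
\[
\E\sup_s\jb{\Phi_s(u)}^{\pm k}\le C\jb u^{\pm k},\qquad\E\sup_s|\Phi_s(u)-\Phi_s(u')|^k\le C|u-u'|^k .
\]
The coefficients of the equations for $N(u)$ and $N(u')$ differ by at most a constant times $\|D_hf(h,\cdot)-D_hf(h',\cdot)\|_s$, evaluated at $h=\Phi_s(u)$ and $h'=\Phi_s(u')$. The Burkholder, H\"older and Gronwall inequalities therefore give
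\[
\Bigl\|\sup_s|N_s(u)-N_s(u')|\Bigr\|_{L^k}\le
\begin{cases}C|u-u'|&\text{in general},\\ C(|u-u'|/\jb u)^{1/2}&\text{under (b)}.\end{cases}
\]
Let $\Xi(u)=\sup_s(|N_s(u)|+\jb{\Phi_s(u)}/\jb u)$. By Kolmogorov's criterion, the supremum of $\Xi$ over a unit cube has all moments, uniformly in the cube. Under (b), rescaling shows the same for the shells $2^j\le\jb u\le2^{j+1}$, uniformly in $j$. By the Borel--Cantelli lemma, almost surely $\Xi(u)\le C_\delta\jb u^\delta$ for every $\delta>0$, and under (b) also $\Xi(u)^2\le C\log(2+|u|)$.

Under (a) we use the first inequality in \eqref{eq:driftbound} and take $\delta\le(1-\theta)/2$. Under (b) we use the second inequality. In both cases
\[
|\partial_su_s|\le C\|\zeta\|_s\,\jb{u_s}\log(2+|u_s|).
\]
Hence $\log\log(3+|u_s|)$ increases by at most $CA$. This proves (A4) and Theorem~\ref{thm:main}.

\step{5}{The corollary}
Parts (i)--(iii) are special cases of Theorem~\ref{thm:main}. The statement on linearized blocks follows from Theorem~\ref{thm:transfer} with $\eps_L=0$.

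For (iv), put $\tilde v_l=\lambda_LLv_l$. In the variables $(w_l,\tilde v_l)$ the network has scaling $1/L$ and both learning rates equal $L$. The untrained network is unchanged, so it converges to the identity. The empirical measures converge to the image of $\mu$ under $(w,v)\mapsto(w,0)$. By Step 2, Theorem~\ref{thm:transfer} applies with $\eps=1$. \qed

\subsection{Proof of Example~\ref{ex:classic}}

Assumption~\ref{ass:f} and the moment bounds in (I) follow by differentiation, and the block is centered because $V$ is. For (C), see \cite[Example 2.7]{BNP}. It remains to check (b). Its left-hand side is bounded, so we may assume $|h-h'|\le\jb h/2$. Let $\omega\in\R^{d+1}$ be a row of $(W,b)$ and write $\hat u=(u,1)$. Since $\psi'$ is bounded,
\begin{align*}
\E|D_hf(h,z_0)-D_hf(h',z_0)|^2&\le C\,\E\bigl[|\omega|^2|\psi'(\omega\cdot\hat h)-\psi'(\omega\cdot\hat h')|\bigr]\\
&\le C|h-h'|\sup_{u\in[h,h']}\E\bigl[|\omega|^3|\psi''(\omega\cdot\hat u)|\bigr].
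\end{align*}
Integrating out the component of $\omega$ orthogonal to $\hat u$ bounds the last expectation by
\[
C\int\jb g^3\mathrm e^{-g^2/2}\,\bigl|\psi''(|\hat u|g)\bigr|\,dg\le C\|\psi''\|_{L^1}/|\hat u|\le C/\jb h .\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{sec:prooftransfer}

Fix $T$ and $\rho\ge\max_i|x_i|$. The exponent $k$ may change from line to line. By (A2), $\max_l\jb{z_l}^k=o(L)$ for every $k$. The right-hand side of \eqref{eq:u} equals $\int\Gamma(s,u,z,\zeta(s,z))\,\mu_s(dz)$, where
\[
\Gamma(s,u,z,\zeta)=D\Phi_s(u)^{-1}g_\eps(\Phi_s(u),z,\zeta).
\]

\step{1}{A bound for the limit network}
Let $\zeta$ be a profile with $\|\zeta\|\le A$. By (A4), $u_s(x)$ stays in a ball for $x\in B_\rho$. On this ball Assumption~\ref{ass:f} gives $|D_u\Gamma|\le C(\jb z^k+|\zeta|^2)$. For $\eps=0$ this holds because $g_0$ is linear in $\zeta$. For $\eps>0$ it follows from the bounds on $D_zf$ and $D_hf$. By Gronwall's lemma, $U_s=D_xu_s$ and its inverse are bounded. Hence
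\begin{equation}\label{eq:apriori}
\sup_{s,\,x\in B_\rho}|u_s(x)|\vee\sup_{s,i}|P_s(x_i)|\le\bar R(\rho,A).
\end{equation}

Consider a solution of the limit dynamics on a subinterval $[0,T']$ of $[0,T]$. If $\tau=0$, suppose that it satisfies $\cL'=-\|\partial_t\zeta\|^2$. Then $\|\zeta_t\|^2\le T\cL(0)$. If $\tau>0$, a bound on $\|\zeta_{j\tau}\|$ gives bounds on $h^i$ and $p^i$ at time $j\tau$ by \eqref{eq:apriori}. By \eqref{eq:limit} these bound $\|\zeta_t\|$ for $t\le(j+1)\tau$. In both cases there is a constant $R_0\ge\rho$, independent of the solution and of $T'$, that bounds the left-hand side of \eqref{eq:apriori} on $[0,T']$. Fix $R>R_0$.

\step{2}{Change of variables at finite depth}
By (A1), for large $L$ the maps $\Phi_l^L$ are uniformly bounded in $C^3(B_{R+2})$, with uniformly invertible derivative. By the implicit function theorem there is $\delta>0$ with the following property. For $u\in B_{R+1}$ and $|c|\le\delta$, the equation
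\[
\Phi^L_l(u+S)=\Phi_l^L(u)+c
\]
has a solution $S=S_l(u,c)$ that is bounded in $C^3$ uniformly in $L$ and $l$, with $S_l(u,0)=0$ and $D_cS_l(u,0)=D\Phi^L_l(u)^{-1}$. With $g=g_{\eps_L}(\Phi^L_l(u),z_l,\zeta)$, define
\[
\Gamma_l(u,\zeta)=L\,S_{l+1}(u,g/L)=\int_0^1D_cS_{l+1}(u,\theta g/L)\,g\,d\theta .
\]
Fix $M$ and restrict to $u\in B_{R+1}$ and $|\zeta|\le(M+1)\jb{z_l}$. There $|g|\le C\jb{z_l}^k=o(L)$, so $\Gamma_l$ is defined for large $L$. The integral formula, Assumption~\ref{ass:f} and (A1) give, uniformly in $l$,
\begin{gather}
|\Gamma_l|+|D\Gamma_l|+|D^2\Gamma_l|\le C\jb{z_l}^k,\label{eq:Gbound}\\
|\Gamma_l(u,\zeta)-\Gamma(\tfrac lL,u,z_l,\zeta)|+|D_u\Gamma_l(u,\zeta)-D_u\Gamma(\tfrac lL,u,z_l,\zeta)|\le o(1)\jb{z_l}^k.\label{eq:Gconv}
\end{gather}
Here $D$ is the derivative in $(u,\zeta)$, and the constants depend on $R$ and $M$.

Now let
\begin{equation}\label{eq:urec}
u_0=x,\qquad u_{l+1}=u_l+L^{-1}\Gamma_l(u_l,\zeta_l).
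\end{equation}
If $h_l=\Phi^L_l(u_l)$, then the definitions of $S_{l+1}$ and $\Phi^L_{l+1}$ give
\[
\Phi^L_{l+1}(u_{l+1})=\Phi^L_{l+1}(u_l)+g/L=h_l+\lambda_Lf(h_l,z_l)+g/L=h_{l+1}.
\]
So $\Psi^L_l(x)=\Phi_l^L(u_l)$ as long as \eqref{eq:urec} stays in the above domain. The Jacobian $U_l=D_xu_l$ satisfies $U_{l+1}=(I+L^{-1}D_u\Gamma_l)U_l$. By \eqref{eq:Gbound} and (A2), $U_l$ and $U_l^{-1}$ are bounded. Finally,
\begin{equation}\label{eq:P}
D\Psi^L_l=D\Phi^L_l(u_l)\,U_l,\qquad P^L_l=D\Psi^L_L\,(D\Psi^L_l)^{-1}.
\end{equation}

\step{3}{Estimates up to a stopping time}
Let $T_L\le T$ be the largest time up to which \eqref{eq:urec} is defined for all $x\in B_\rho$ and
\begin{equation}\label{eq:stop}
\max_l\sup_{x\in B_\rho}|u_l(t,x)|\vee\max_{l,i}|P^L_l(t,x_i)|\le R .
\end{equation}
At $t=0$ we have $u_l=x$, and the inequality is strict for large $L$. Let $e^L(t)$ be $\nabla\cE$ evaluated at the outputs. While \eqref{eq:stop} holds, the hidden states are bounded, so \eqref{eq:bwd} gives
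\[
|\dot\zeta_l(t)|\le C|e^L(\ut)|\bigl(\jb{z_l}+\eps_L|\zeta_l(\ut)|\bigr).
\]
Let $\Theta$ be an upper bound for $\int_0^t|e^L(\ut')|\,dt'$. On $[0,T_L]$ it can be chosen in terms of $R$ and $T$. Gronwall's lemma yields
\begin{equation}\label{eq:zeta}
|\zeta_l(t)|\le M\jb{z_l},\qquad|\dot\zeta_l(t)|\le C|e^L(\ut)|\jb{z_l}.
\end{equation}
We use this $M$ in Step 2. The arguments of $\Gamma_l$ then lie in the interior of its domain. By continuity, if $T_L<T$, equality holds in \eqref{eq:stop} at time $T_L$.

Differentiate \eqref{eq:urec} in $t$ and $x$. By \eqref{eq:Gbound}, \eqref{eq:zeta} and the discrete Gronwall lemma,
\begin{equation}\label{eq:lip}
|\partial_tu_l|+|\partial_tU_l|\le C|e^L(\ut)|,\qquad|D_xU_l|\le C.
\end{equation}
For later use, note that the constants in \eqref{eq:zeta} and \eqref{eq:lip} depend on $T$ only through $R$ and $\Theta$. By the Cauchy--Schwarz inequality and (A2), we also have $|u_{l'}-u_l|+|U_{l'}-U_l|\le C|(l'-l)/L|^{1/2}$.

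\step{4}{Limit points are solutions}
Freeze $(u_l,U_l)$ after time $T_L$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $T_L\to T'$ and $(u_l,U_l)$ converges uniformly on $[0,T]\times[0,1]\times B_\rho$. Call the limit $(u,U)$, so that $U=D_xu$. By (A1) and \eqref{eq:P}, the stopped networks converge uniformly in $C^1(B_\rho)$ to $\Phi_s(u_s)$, and $P_l^L$, $h_l^i$ and $p_l^i$ converge uniformly as well.

With the limits $h^i$ and $p^i$ regarded as given, define $\zeta_t(s,z)$ for $t\le T'$ by \eqref{eq:limit}. For each $(s,z)$ this is an ordinary differential equation or an explicit recursion. Its solution is continuous in $(t,s,z)$ and bounded by $C\jb z$. By Gronwall's lemma, $\zeta_l(t)-\zeta_t(l/L,z_l)\to0$ uniformly over $t\le T_L\wedge T'$ and over those $l$ for which $|z_l|$ is below any fixed bound. The other layers are controlled by \eqref{eq:zeta} and the moments in (A2). Hence, for every $k$,
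\begin{equation}\label{eq:zconv}
\sup_{t\le T_L\wedge T'}\frac1L\sum_{l<L}\jb{z_l}^k\,|\zeta_l(t)-\zeta_t(l/L,z_l)|\to0.
\end{equation}
Sum \eqref{eq:urec} over $l<Ls$, and use \eqref{eq:Gbound}, \eqref{eq:Gconv} and \eqref{eq:zconv}. For $t<T'$ this gives
\[
u_s=x+\lim_L\int_{[0,s)\times\cZ}\Gamma\bigl(s',u_{s'},z,\zeta_t(s',z)\bigr)\,\mu^L(ds',dz).
\]
The integrand is continuous with polynomial growth, and $\mu$ does not charge $\{s\}\times\cZ$. By (A2) we may replace $\mu^L$ by $\mu$. So $u$ solves \eqref{eq:u} for the profile $\zeta_t$. This extends to $t=T'$ by continuity, and is immediate if $T'=0$. Thus $\zeta$ solves the limit dynamics on $[0,T']$. The same argument gives the second convergence in \eqref{eq:conv}. For $\tau=0$ it also lets us pass to the limit in the integrated form of \eqref{eq:energy}, which gives $\cL'=-\|\partial_t\zeta\|^2$.

Step 1 now applies. If $T_L<T$ infinitely often along the subsequence, the left-hand side of \eqref{eq:apriori} equals $R>R_0$ at time $T'$, which is impossible. Therefore $T_L=T$ for all large $L$, and a solution exists on $[0,T]$.

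\step{5}{Uniqueness}
For $\tau>0$, equation \eqref{eq:limit} is an explicit recursion. Let $\tau=0$, and let $\zeta,\tilde\zeta$ be two solutions on $[0,T]$ that agree up to time $t_0$. Both satisfy a bound of the form \eqref{eq:apriori}. Put $\Delta(t)=\sup_{s,i}(|h^i_s-\tilde h^i_s|+|p^i_s-\tilde p^i_s|)(t)$. Gronwall's lemma in $s$, applied to $u$ and $U$, and the bound on $D_z^2f$, applied to \eqref{eq:limit}, give
\[
\Delta(t)\le C\int\jb z^k|\zeta_t-\tilde\zeta_t|\,d\mu,\qquad
|\partial_t(\zeta-\tilde\zeta)|\le C\eps\jb z|\zeta-\tilde\zeta|+C\jb z^k\Delta(t).
\]
Consequently
\[
\Delta(t)\le C\int_{t_0}^t\Delta(t')\int\jb z^{2k}\,\mathrm e^{C\eps\jb z(t-t')}\,d\mu\;dt'.
\]
By (A2) and (A3), the inner integral is bounded for $t-t_0\le c_0$, where $c_0>0$ does not depend on $t_0$. So the solutions agree up to time $t_0+c_0$, and by iteration on $[0,T]$.

Uniqueness shows that the whole sequence converges in Step 4. As $T$ and $\rho$ are arbitrary, the theorem follows. \qed

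\subsection{Proof of Theorem~\ref{thm:train} and Corollary~\ref{cor:train}}

We work pathwise on the Skorokhod space used for Theorem~\ref{thm:main}. Put $e(t)=\nabla\cE(X(t))\in(\operatorname{ran}\Pi)^n$, so that $\cL=|e|^2/2$. Define the length of the training path and the Gram matrix by
\[
\cR(t)=\int_0^t\|\partial_t\zeta\|\,dt',\qquad
G(t)=\int_0^1\bigl(P_s(x_i)K_s(h^i_s,h^j_s)P_s(x_j)^T\bigr)_{i,j}\,ds .
\]
Then $\|\zeta_t\|\le\cR(t)$ and $-\cL'=(\cR')^2=e^TGe$. The loss decreases and $(I-\Pi)X_i(t)=(I-\Pi)x_i$. Hence $X(t)$ stays in a compact set.

\step{1}{The last layers}
We claim that there is a function $\omega$ with $\omega(\theta)\to0$ as $\theta\to0$ such that, for all small $\theta$ and all $t$,
\begin{equation}\label{eq:window}
G(t)\succeq\frac{\theta}{(1+\cR(t))^2}\bigl(\bK(X(t))-\omega(\theta)I\bigr).
\end{equation}
Let $J=[1-\theta(1+\cR)^{-2},1]$. By the Cauchy--Schwarz inequality, $\int_J\|\zeta_t\|_s\,ds\le\sqrt\theta$. The points $u_1(x_i)=\Phi_1^{-1}(X_i(t))$ lie in a ball $B_R$ that does not depend on $t$. Since $\eps=0$, the right-hand side of \eqref{eq:u} and its derivative in $u$ are bounded by $C\|\zeta_t\|_s$ on $B_{R+1}$. Solving backward from $s=1$ gives, for small $\theta$ and each training input,
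\[
|u_s-u_1|+|U_1U_s^{-1}-I|\le C\sqrt\theta\qquad(s\in J).
\]
Now $P_s=D\Phi_1(u_1)U_1U_s^{-1}D\Phi_s(u_s)^{-1}$, and $\Phi$, $D\Phi$ and $K$ are jointly continuous. So on $J$ the integrand of $G$ is within $\omega(\theta)$ of $\bK(X(t))$, uniformly in $t$. Outside $J$ it is positive semidefinite. This proves \eqref{eq:window}.

\step{2}{Proof of (i)}
Suppose that $(1+\cR)\cR'\ge c>0$ for all large $t$. Then $\cR\to\infty$ and $\cL'\le-c\,(\log(1+\cR))'$, which contradicts $\cL\ge0$. So there are times $t_j\to\infty$ at which $(1+\cR)^2e^TGe\to0$, and we may assume that $X(t_j)\to X^*$. With $e^*=\nabla\cE(X^*)$, inequality \eqref{eq:window} gives $e^{*T}\bK(X^*)e^*\le\omega(\theta)|e^*|^2$ for all small $\theta$. As $\bK(X^*)$ is positive semidefinite, $\bK(X^*)e^*=0$.

\step{3}{Exponential convergence of the limit}
Assume the hypothesis of (ii) and $\cL_\infty=0$. Then $X(t)\to X^\dagger$. From here on, matrix inequalities are meant on $(\operatorname{ran}\Pi)^n$. By \eqref{eq:window} there are $c,t_0$ with $G\succeq c^2(1+\cR)^{-2}I$ for $t\ge t_0$. As long as $e\ne0$,
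\[
|e|'=-\frac{(\cR')^2}{|e|}\le-c\,\frac{\cR'}{1+\cR},
\]
and the dynamics stops if $e=0$. Therefore $\cR$ is bounded. It follows that $G\succeq4\kappa I$ for $t\ge t_0$ and some $\kappa>0$, and that $e$ decays exponentially. Choose $R$ and $\Theta$ such that the left-hand side of \eqref{eq:apriori} is at most $R-1$ for all $t$, and $\int_0^\infty|e|\,dt\le\Theta-1$.

\step{4}{Finite depth}
We have $(\cL^L)'=-(e^L)^TG^Le^L$, where
\[
G^L=\frac1L\sum_{l<L}\bigl(P^L_{l+1}(x_i)\,D_zf(h^i_l,z_l(t))\,D_zf(h^j_l,z_l(t))^T\,P^L_{l+1}(x_j)^T\bigr)_{i,j}.
\]
Suppose that \eqref{eq:stop} and $\int_0^t|e^L|\le\Theta$ hold up to time $t$. Then by \eqref{eq:P}, \eqref{eq:zeta} and \eqref{eq:lip}, the time derivatives of $u_l$, $P^L_l$ and $G^L$ are bounded by $C_*|e^L|$, with $C_*$ independent of $L$ and $t$. Choose $\delta$ with $(1+C_*)\delta/\kappa<\min(\frac12,\kappa)$, and then $T\ge t_0$ with $|e(T)|\le\delta$.

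By Step 4 of Section~\ref{sec:prooftransfer}, for large $L$ the two bounds hold on $[0,T]$ with $R-\frac12$ and $\Theta-\frac12$ in place of $R$ and $\Theta$. Moreover $G^L(T)\succeq3\kappa I$ and $|e^L(T)|\le2\delta$. After time $T$, as long as the two bounds and $G^L\succeq2\kappa I$ hold,
\[
|e^L(t)|\le2\delta\,\mathrm e^{-2\kappa(t-T)},\qquad\int_T^t|e^L|\le\delta/\kappa .
\]
By the choice of $\delta$, none of the three conditions can become an equality, so they hold for all $t$. Thus on the event $\{\cL_\infty=0\}$ there are random $C,c>0$ with $\cL^L(t)\le C\mathrm e^{-ct}$ for all $t$ and all large $L$. Fatou's lemma gives (ii).

\step{5}{The corollary}
Multiplying the block by $\Pi$ preserves the conclusions of Example~\ref{ex:classic}. Let $e\in(\operatorname{ran}\Pi)^n$ satisfy $e^T\bK(X)e=0$, that is, $\E|\sum_iD_zf(X_i,z_0)^Te_i|^2=0$. The derivative in $V$ shows that $\sum_ie_i\,\psi(w\cdot X_i+b)=0$ for almost all $(w,b)\in\R^{d+1}$, and hence for all. Since $\psi$ is continuous and not a polynomial, the functions $\psi(w\cdot x+b)$ span a dense subspace of the continuous functions on any compact set \cite{LLPS}. So $\sum_{i\in A}e_i=0$ for each class $A$ of coinciding points $X_i$.

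At $X=X^*$ this says that $\Pi X_i^*=\bar y_A$ for $i\in A$, which is the formula in (i). A class containing $i\ne j$ contributes at least $\frac14|y_i-y_j|^2$ to it. In (ii), only the partition into singletons is allowed, so $\cL_\infty=0$ almost surely. The points $X_i^\dagger$ are distinct, so the same argument shows that $\bK(X^\dagger)$ is positive definite. Theorem~\ref{thm:train}(ii) concludes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:blowup}}

A super-critical network consists of many consecutive critical networks. We show that one of them expels every point of a given ball. This requires a support property of Hermite processes. The delicate case is that of even $q$, where the shift of the noise by a function $\chi$ contributes the increasing path $\int\chi^q$. We keep $\beta'<\beta$ as in Section~\ref{sec:init}.

\begin{lemma}[Small multiples of a Hermite process]\label{lem:support}
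Let $Z$ be a real Hermite process of rank $q$ and index $H$. For every $\eta\in C^1([0,1])$ and $\delta>0$, we have $\Prob\{[cZ-\eta]_\beta<\delta\}>0$ for all sufficiently small $c>0$.
\end{lemma}

\begin{proof}
Let $\xi^\Lambda$ be the stationary Gaussian process with spectral density $|\omega|^{\alpha-1}\mathbf 1_{|\omega|\le\Lambda}$, where the same white noise is used for all $\Lambda$. Its variance is $\varsigma_\Lambda=2\Lambda^\alpha/\alpha$. Let $\He_q$ be the Hermite polynomial and put $\He_q(x;\varsigma)=\varsigma^{q/2}\He_q(x/\sqrt\varsigma)$. By the spectral representation \cite[Corollary 4.2.11]{PT}, we may assume, up to a constant factor, that
\[
Z_s=\lim_{\Lambda'\to\infty}\int_0^s\He_q(\xi^{\Lambda'}_{s'};\varsigma_{\Lambda'})\,ds'\qquad\text{in }L^2 .
\]
For $\Lambda<\Lambda'$, the process $\xi'=\xi^{\Lambda'}-\xi^\Lambda$ is independent of $\xi^\Lambda$. Its covariance at lag $s$ is $2\int_\Lambda^{\Lambda'}\cos(s\omega)\,\omega^{\alpha-1}d\omega$. This is bounded in absolute value by $C|s|^{-\alpha}$ uniformly in $\Lambda,\Lambda'$, because $\int_0^\infty\cos(\omega)\,\omega^{\alpha-1}d\omega$ converges. Put $\chi=\xi^\Lambda/\sqrt{\varsigma_\Lambda}$. The binomial formula for Hermite polynomials gives
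\[
\varsigma_\Lambda^{-q/2}\He_q(\xi^{\Lambda'};\varsigma_{\Lambda'})=\He_q(\chi)+\sum_{j=1}^q\binom qj\varsigma_\Lambda^{-j/2}\,\He_{q-j}(\chi)\,\He_j(\xi';\varsigma_{\Lambda'}-\varsigma_\Lambda).
\]
Let $D_s=\varsigma_\Lambda^{-q/2}Z_s-\int_0^s\He_q(\chi)$. If $\varsigma_\Lambda\ge1$, then on the event $\{\sup_{[0,1]}|\chi|\le A\}$,
\[
\E\bigl[|D_{s'}-D_s|^2\,\big|\,\xi^\Lambda\bigr]\le C_A\sum_{j=1}^q\varsigma_\Lambda^{-j}\iint_{[s,s']^2}|s_1-s_2|^{-\alpha j}ds_1ds_2\le C_A\,\varsigma_\Lambda^{-1}|s'-s|^{2H}.
\]
Given $\xi^\Lambda$, the process $D$ lies in the sum of the first $q$ Wiener chaoses. By hypercontractivity and Kolmogorov's criterion, on the same event
\begin{equation}\label{eq:D}
\E\bigl[[D]_\beta\,\big|\,\xi^\Lambda\bigr]\le C_A\,\varsigma_\Lambda^{-1/2}.
\end{equation}

The process $\chi$ has full support in $C([0,1])$. Indeed, a signed measure on $[0,1]$ that annihilates it almost surely has an analytic Fourier transform vanishing on $[-\Lambda,\Lambda]$, and is therefore zero. Since $\He_q$ has a simple root, for large $M$ there is a continuous function $\chi^*$ with $M\He_q(\chi^*)=\dot\eta$. For every $\Lambda$, the event
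\[
\sup|\chi-\chi^*|\le1,\qquad\sup|M\He_q(\chi)-\dot\eta|<\delta/2
\]
thus has positive probability. On it, by \eqref{eq:D}, we have $M[D]_\beta<\delta/2$ with conditional probability at least $\frac12$ once $\Lambda$ is large. This proves the claim for $c=M\varsigma_\Lambda^{-q/2}$, which takes all small values as $\Lambda$ varies.
\end{proof}

Fix $R$. Multiply $\sigma$ by a smooth cut-off with compact support that equals one on $\cw([0,1])\times B_{R+2}$. This does not affect whether the network leaves $B_R$.

\step{1}{One control for all points}
For each $x\in B_R$ some control drives $x$ out of $B_{R+1}$, because its orbit is unbounded. The same control works in a neighborhood of $x$, so finitely many controls suffice for $B_R$. A control followed by its time reversal returns every point to its starting position. Concatenate these finitely many loops and reparametrize. We obtain $\eta\in C^1([0,1],\R^r)$ such that every solution of $\dot h=\sigma(\cw_0,h)\dot\eta$ started in $B_R$ leaves $B_{R+1}$ at some time.

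By (F2) there is $\delta>0$ with the following property. If $N$ is large, $[Y-\eta]_\beta<\delta$, and $w$ is within $\delta$ of the constant $\cw_0$ in $C^{\beta'}$, then the $N$-step Euler scheme for $dh=\sigma(w,h)\,dY$ leaves $B_R$ from every starting point. The coordinates of $Z$ are independent, so Lemma~\ref{lem:support} provides $c>0$ with $\Prob\{[cZ-\eta]_\beta<\delta\}>0$.

\step{2}{Critical blocks}
Let $N=N_L$ be the first integer with $c\lambda^*_N\le\lambda_L$. Since $\lambda_L\to0$ and $\lambda^*$ is regularly varying, $N\to\infty$ and $\lambda_L/\lambda_N^*\to c$. Since $\lambda_L/\lambda_L^*\to\infty$, also $N/L\to0$.

Fix $M$, and split the first $MN$ layers into $M$ blocks of length $N$. Block $j$ is an $N$-step Euler scheme. Its parameter path $s\mapsto\cw_{(j+s)N/L}$ converges to $\cw_0$ in $C^{\beta'}$. By (F1) at depth $MN$ and self-similarity, the $M$ drivers converge jointly in distribution in $C^\beta$ to $c(Z_{j+\cdot}-Z_j)$, $j<M$. Step 1 and the portmanteau theorem give
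\[
\liminf_{L\to\infty}\Prob\Bigl\{\max_l|\Phi_l^L(x)|>R\Bigr\}\ge\Prob\bigl\{[c(Z_{j+\cdot}-Z_j)-\eta]_\beta<\delta\text{ for some }j<M\bigr\}.
\]
The increments of $Z$ are functionals of a white noise that commute with its shifts, so they form an ergodic sequence. The event for $j=0$ has positive probability. Hence the right-hand side tends to one as $M\to\infty$. As $R$ was arbitrary, the theorem follows. \qed

\end{document}
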